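\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\tr}{\operatorname{tr}}
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[Characters of defect two]{On characters of defect two\\ with large decomposition numbers}
\author{Claude}
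\date{Autonomous unpublished manuscript}

\begin{abstract}
Malle, Navarro and Sambale conjectured that an irreducible character of
$p$-defect two has fewer than $p^2$ modular constituents, each of multiplicity
at most~$p$. We show that the first bound fails for every prime $p\ge11$ and
the second for every prime $p\ge7$, and that neither can be replaced by a
polynomial in~$p$. Their conjecture for characters of arbitrary defect fails
for every prime.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. The \emph{defect} $d_\chi$ of an irreducible character $\chi$
of a finite group $G$ is given by $p^{d_\chi}=|G|_p/\chi(1)_p$. One may hope
that it controls the decomposition
$$\chi^0=\sum_{\vhi\in\IBr(G)}d_{\chi\vhi}\,\vhi$$
of the restriction of $\chi$ to $p$-regular elements, and in particular the set
$\IBr(\chi^0)$ of those $\vhi$ with $d_{\chi\vhi}\ne0$. In defect zero,
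$\chi^0$ is irreducible by the Brauer--Nesbitt theorem. In defect one, it is
multiplicity free with fewer than $p$ constituents by Brauer \cite{Br}. Malle,
Navarro and Sambale \cite{MNS} proposed the following continuations.

\begin{conjA}
 If $d_\chi=2$, then $|\IBr(\chi^0)|\le p^2-1$, and $d_{\chi\vhi}\le p$ for all
 $\vhi\in\IBr(G)$.
\end{conjA}

\begin{conjB}
 Every $\chi\in\Irr(G)$ satisfies $|\IBr(\chi^0)|\le p^{d_\chi}$.
\end{conjB}

They proved Conjecture~A for $p$-solvable groups, for symmetric groups and for
several families of quasi-simple groups. For $p=2$ they deduced it from the
Alperin--McKay conjecture, which Ruhstorfer \cite{Ru} has since established at
that prime. They verified Conjecture~B for symmetric groups and for groups of
Lie type in defining characteristic, among others, and left it open for
solvable groups. We know of no earlier counterexample to either conjecture.
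Here we disprove both.

\begin{thmA}
 \begin{enumerate}[\rm(a)]
  \item For every prime $p\ge7$ there is a finite group with an irreducible
   character $\chi$ of defect two such that $d_{\chi\vhi}>p$ for some $\vhi$.
  \item For every prime $p\ge11$ there is a finite group with an irreducible
   character $\chi$ of defect two such that $|\IBr(\chi^0)|>p^2$.
 \end{enumerate}
\end{thmA}

For instance, $\GU_7(13)$ has a character of $7$-defect two with $14$ as a
decomposition number. Conjecture~A is thus decided for all primes except $3$
and $5$. We have not been able to settle these two primes, nor the bound on
$|\IBr(\chi^0)|$ for $p=7$. For Conjecture~B no prime is left over.

\begin{thmB}
 For every prime $p$ there are a constant $c>1$ and irreducible characters
 $\chi$ of finite groups, of arbitrarily large defect, with
 $|\IBr(\chi^0)|\ge p^{c\,d_\chi}$. For $p\le7$ the groups can be chosen
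 solvable.
\end{thmB}

In $p$-solvable groups Conjecture~B becomes true once the bound is squared
(see Proposition~\ref{prop:psolv}). Our last theorem shows that no repair of
this kind exists in general, not even for characters of defect two of
quasi-simple groups.

\begin{thmC}
 Let $p\ge5$ be a prime, $q$ a prime power with $(q+1)_p=p$, and let $G$ be
 $\GU_p(q)$ or $\SU_p(q)$. Then $G$ has an irreducible character $\chi$ of
 defect two with
 $$\max_\vhi d_{\chi\vhi}\ge(27/4)^{(1/3+o(1))p}\quad\text{and}\quad
   |\IBr(\chi^0)|\ge p^{(1/2+o(1))\log_2p}$$
 as $p\to\infty$, uniformly in $q$. In particular, neither quantity is bounded
 by a polynomial in~$p$.
\end{thmC}

Our character of $\GU_p(q)$ is the Ennola dual of a character of $\GL_p(q)$
which is shown in \cite[\S5.2]{MNS} to remain irreducible modulo~$p$. The
closest earlier work on the unitary side is by Dudas and Malle
\cite[Thm.~B]{DM15}. For primes $\ell>n$ dividing $q+1$ they determined a
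corner of the unipotent $\ell$-decomposition matrix of $\SU_n(q)$, indexed by
two-column partitions. The numbers in Proposition~\ref{prop:rows}(a) are sums
of two of their binomial coefficients. Using characters labelled by
$p$-elements to bound decomposition numbers from below is a standard technique,
which they also employ.

Theorem~C, and the case $p=11$ of Theorems~A(b) and~B, use projective modules
constructed in a preprint of Eteve \cite{Et} in answer to a conjecture from
\cite{DM14}. The other proofs do not depend on that preprint.

\section{Unitary groups}   \label{sec:GU}

In this section and the next, $p$ is an odd prime, $q$ is a prime power with
$(q+1)_p=p$, and $G_n=\GU_n(q)$. We refer to \cite{DiMi} for Deligne--Lusztig
theory and to \cite{Mac} for the ring $\Lambda=\bigoplus_n\Lambda_n$ of
symmetric functions. Schur functions, elementary symmetric functions and power
sums are written $s_\nu$, $e_k$ and $P_k$. For $w\in\fS_n$ let $P_w=\prod P_k$,
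where $k$ runs over the cycle lengths of $w$.

\subsection{Brauer characters as symmetric functions}
To $w\in\fS_n$ belongs a maximal torus $T_w$ of $G_n$ of order
$\prod(q^k-(-1)^k)$, with $k$ as before. Let $\rho_w=\pm R_{T_w}^{G_n}(1)$,
with the sign chosen so that $\rho_w(1)=|G_n:T_w|_{q'}$. By \cite{LS} the
unipotent characters of $G_n$ are
$$\chi_\nu=\frac{(-1)^{\kappa(\nu)}}{n!}\sum_{w\in\fS_n}\zeta^\nu(w)\rho_w
  \qquad(\nu\vdash n),$$
where $\zeta^\nu\in\Irr(\fS_n)$ is labelled by $\nu$ and
$\kappa(\nu)=\sum_i(i-1)\nu_i$. To check the sign, note that
$$\frac1{n!}\sum_w\frac{\zeta^\nu(w)}{|T_w|}
  =s_\nu(q^{-1},-q^{-2},q^{-3},\dots)$$
has sign $(-1)^{\kappa(\nu)}$ by the hook formula. Our labels are conjugate to
the usual ones, so $\chi_{(n)}$ is the Steinberg character and $\chi_{(1^n)}$
is trivial.

By Geck \cite{Ge} (see also \cite{GH}), the irreducible Brauer characters in
the unipotent blocks of $G_n$ can be labelled $\vhi_\nu$, $\nu\vdash n$, in
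such a way that
\begin{equation}   \label{eq:tri}
 \chi_\nu^0=\vhi_\nu+\sum_{\mu\lhd\nu}d_{\nu\mu}\vhi_\mu,
\end{equation}
where $\lhd$ is the dominance order. We identify $\bigoplus_\nu\ZZ\vhi_\nu$
with $\Lambda_n$ by setting
$$\chi_\nu^0=(-1)^{\kappa(\nu)}s_\nu,\qquad\text{that is,}\qquad
  \rho_w^0=P_w.$$
A \emph{Brauer character} will always mean the Brauer character of a module.

Let $I_k$ be the ideal of $\Lambda$ generated by $e_{k+1},e_{k+2},\dots$. It is
spanned by the $s_\nu$ such that $\nu$ has more than $k$ parts, hence by
\eqref{eq:tri} also by the corresponding $\vhi_\nu$. So if $\nu$ has at most
$k$ parts, the coefficient of $\vhi_\nu$ in $f\in\Lambda_n$ depends only on $f$
modulo~$I_k$.

\begin{lem}   \label{lem:prod}
 Let $\nu^1,\dots,\nu^k$ be partitions, with $k\le p$, and let $\nu$ be their
 componentwise sum. Then the product $\chi_{\nu^1}^0\cdots\chi_{\nu^k}^0$,
 formed in $\Lambda$, is a Brauer character with $\vhi_\nu$ as a constituent.
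\end{lem}

\begin{proof}
Let $n_i=|\nu^i|$ and $n=|\nu|$, and identify $G_n$ with its dual group. As $p$
divides $q+1$ and $k\le p$, there is $t\in G_n$ whose eigenvalues are $k$
distinct $p$th roots of unity, with multiplicities $n_1,\dots,n_k$. Its
centraliser is $L=G_{n_1}\times\dots\times G_{n_k}$, and $t$ defines a linear
character $\hat t$ of $L$ of $p$-power order. With the sign that makes its
degree positive,
$$\psi=\pm R_L^{G_n}\big(\hat t\cdot(\chi_{\nu^1}\times\dots\times
  \chi_{\nu^k})\big)$$
is an irreducible character \cite[Thm.~13.25]{DiMi}. The character formula
gives $R_T^{G_n}(\theta)^0=R_T^{G_n}(1)^0$ whenever $\theta\in\Irr(T)$ has
$p$-power order. By transitivity of Lusztig induction, $\psi^0$ is therefore the
stated product. Finally, $s_{\nu^1}\cdots s_{\nu^k}-s_\nu$ is a combination of
$s_\mu$ with $\mu\lhd\nu$, and $\kappa$ is additive. So $\vhi_\nu$ occurs once
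in $\psi^0$ by \eqref{eq:tri}.
\end{proof}

\subsection{A character of defect two}
Let $T\le G_p$ be the cyclic torus of order $q^p+1$, so $|T|_p=p^2$. Choose
$\theta\in\Irr(T)$ of order $p^2$. The Weyl group of $T$ has order $p$ and is
generated by $g\mapsto g^{-q}$. As $-q$ has order $p$ modulo $p^2$, the
character $\theta$ is in general position. Hence
$$\chi_\theta:=\pm R_T^{G_p}(\theta)$$
is irreducible of degree $|G_p:T|_{q'}$. It has defect two, and
$\chi_\theta^0=P_p$.

We shall use the Brauer characters
$$x_1=\chi_{(1)}^0=e_1,\qquad x_2=\chi_{(1^2)}^0=-e_2,\qquad
  x_3=\chi_{(1^3)}^0=-e_3,$$
and $y=\chi_{(2,1)}^0=x_1x_2-x_3$. A partition is \emph{strict} if its parts
are distinct.

\begin{prop}   \label{prop:rows}
 \begin{enumerate}[\rm(a)]
  \item For $0\le c<p/2$, the multiplicity of $\vhi_{(p-c,c)}$ in
   $\chi_\theta^0$ is at least $\frac p{p-c}\binom{p-c}c$.
  \item If $\nu\vdash p$ is strict with at most three parts, then
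   $\vhi_\nu\in\IBr(\chi_\theta^0)$. In particular,
   $|\IBr(\chi_\theta^0)|\ge(p^2+11)/12$ for $p\ge5$.
 \end{enumerate}
\end{prop}

\begin{proof}
(a)~~Waring's formula in two variables reads
$$P_p\equiv\sum_{0\le c<p/2}\frac p{p-c}\binom{p-c}c\,x_1^{p-2c}x_2^c
  \pmod{I_2}.$$
By Lemma~\ref{lem:prod}, $x_1^{p-2c}x_2^c$ is a Brauer character containing
$\vhi_{(p-c,c)}$.

(b)~~Modulo $I_3$, the series $\sum_nP_nz^n/n$ is minus the logarithm of
$$1-e_1z+e_2z^2-e_3z^3=(1-x_2z^2)\Big(1-x_1z-\frac{yz^3}{1-x_2z^2}\Big).$$
The first factor only contributes to even degrees, so
\begin{equation}   \label{eq:three}
 P_p\equiv x_1^p+\sum_{\substack{a+3b+2c=p\\ a,c\ge0,\ b\ge1}}
  \frac p{a+b}\binom{a+b}b\binom{b+c-1}c\,x_1^ay^bx_2^c\pmod{I_3}.
\end{equation}
All coefficients are positive, and all monomials are Brauer characters by
Lemma~\ref{lem:prod}. The term $x_1^p$ contains $\vhi_{(p)}$. If
$\nu_1>\nu_2>\nu_3\ge0$, then
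\begin{equation}   \label{eq:strict}
 x_1^{\nu_1-\nu_2+\nu_3-1}\,y\,x_2^{\nu_2-1}
  =x_1^{\nu_1-\nu_2-1}\,y\,x_2^{\nu_2-\nu_3-1}(x_3+y)^{\nu_3}.
\end{equation}
The left side occurs in \eqref{eq:three}. The right side expands into products
with $\nu_1-1$ factors. These are Brauer characters, and the one involving
$x_3^{\nu_3}$ contains $\vhi_\nu$.

Subtracting $(2,1,0)$ turns these $\nu$ into the partitions of $p-3$ with at
most three parts. Their number is the integer nearest to $p^2/12$, which is
$(p^2-1)/12$ for $p\ge5$.
\end{proof}

\subsection{Field automorphisms}   \label{subsec:field}
By Dirichlet's theorem some prime $r$ is a primitive root modulo $p^2$. Then
$q=r^{(p-1)/2}$ satisfies $(q+1)_p=p$. For this $q$, raising matrix entries to
the $r$th power defines an automorphism $\sigma$ of $G_n\le\GL_n(q^2)$ of order
$p-1$. Let $\Gamma_n=G_n\rtimes\langle\sigma\rangle$.

\begin{lem}   \label{lem:field}
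 Let $\chi\in\Irr(G_n)$ lie in a unipotent block and have trivial stabiliser in
 $\langle\sigma\rangle$. Then $\psi=\chi^{\Gamma_n}$ is irreducible,
 $d_\psi=d_\chi$, and $|\IBr(\psi^0)|=(p-1)\,|\IBr(\chi^0)|$.
\end{lem}

\begin{proof}
The first two claims follow from Clifford theory. The automorphism $\sigma$
fixes every $\rho_w$, hence every $\vhi_\nu$. As $\Gamma_n/G_n$ is a cyclic
$p'$-group, $\vhi_\nu^{\Gamma_n}$ is the sum of $p-1$ distinct extensions of
$\vhi_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For~(a), take $c=2$ in Proposition~\ref{prop:rows}(a). This gives a
decomposition number at least $p(p-3)/2$, which exceeds $p$ for $p\ge7$.

For~(b), let $q$ be as in \S\ref{subsec:field}, and let $Z$ be the central
subgroup of order $p$ of $G_p$. The restriction of $\chi_\theta$ to $Z$ is a
multiple of the faithful character $\theta_Z$, and $\langle\sigma\rangle$ acts
faithfully on $Z$. So Lemma~\ref{lem:field} applies to $\chi_\theta$. It yields
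a character of defect two with at least $(p-1)(p^2+11)/12$ constituents, which
is more than $p^2$ for $p\ge13$. The prime $11$ is treated in
Proposition~\ref{prop:11} below.
\end{proof}

\section{Proof of Theorem C}

The argument of Proposition~\ref{prop:rows} only sees partitions with at most
three parts. To go further we evaluate Brauer characters on a tridiagonal
matrix.

\subsection{A positivity property}
Let $G$ be a finite reductive group in characteristic different from $p$. For
$v$ in its Weyl group, let $R_v$ be the virtual character afforded by the
cohomology of the Deligne--Lusztig variety $X(v)$.

\begin{thm}[Eteve \cite{Et}]   \label{thm:Et}
 Let $\tau_1,\dots,\tau_l$ be simple reflections, not necessarily distinct. For
 $J\subseteq\{1,\dots,l\}$ let $\tau_J$ be the ordered product of the $\tau_j$
 with $j\in J$. Then $\sum_J(-1)^{|J|}R_{\tau_J}$ is the unipotent part of the
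 character of a projective $\overline\FF_pG$-module.
\end{thm}

This is \cite[Thm.~1.2.4]{Et}, which Eteve notes was found independently by
Zhu, applied to a Bott--Samelson object. Indeed, the convolution of the
free-monodromic tilting sheaves attached to $\tau_1,\dots,\tau_l$ is tilting,
with one standard factor $\Delta_{\tau_J}$ for each $J$ (see \cite{BY,BR}). By
\cite[\S\S1.2, 2.2, 2.3]{Et} there is a triangulated functor which sends tilting
sheaves to projective modules, and $\Delta_v$ to a perfect complex whose
character has unipotent part $(-1)^{\ell(v)}R_v$. No lower bound on $p$ is
needed for this.

For $N\ge1$ and indeterminates $b_1,\dots,b_N$ let
$$M=\begin{pmatrix}b_1&b_2&&\\ 1&0&\ddots&\\ &\ddots&\ddots&b_N\\ &&1&0
  \end{pmatrix}.$$
For $f\in\Lambda$ let $f(M)\in\ZZ[b_1,\dots,b_N]$ be the value of $f$ at the
eigenvalues of $M$. We write $b^m=\prod_jb_j^{m_j}$, and put $m_j=0$ for $j>N$.

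\begin{prop}   \label{prop:pos}
 For every partition $\nu$, all coefficients of $\vhi_\nu(M)$ are non-negative.
\end{prop}

The proof reorders $M$ into an anti-bidiagonal matrix (compare \cite{Ho}), and
then argues in the spirit of Stembridge's work on immanants \cite{St}.

\begin{proof}
Let $n=|\nu|$ and write $\vhi_\nu=\frac1{n!}\sum_wF(w)P_w$, with $F$ a class
function on $\fS_n$. Then $F(w)=[\rho_w,\tilde\vhi]$, where $\tilde\vhi$ is the
combination of unipotent characters with $\tilde\vhi^0=\vhi_\nu$. In $G_n$ we
have $(-1)^{\ell(v)}R_v=\rho_{vw_0}$, with $w_0$ the longest element of
$\fS_n$. Projective characters have non-negative scalar product with
$\tilde\vhi$. So, extending $F$ linearly, Theorem~\ref{thm:Et} gives
$$F\big((1+\tau_1)\cdots(1+\tau_l)\,w_0\big)\ge0$$
for all simple reflections $\tau_1,\dots,\tau_l$.

Let $W\le\fS_n$ be generated by a set $S$ of simple reflections. The product
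$\prod_{\tau\in S}\frac12(1+\tau)$, in any order, is a probability distribution
on $W$ whose support contains $1$ and generates $W$. Its powers therefore tend
to the uniform distribution, whence $\sum_{v\in W}F(vw_0)\ge0$. Since $F$ is a
class function, it follows that
\begin{equation}   \label{eq:coset}
 \sum_{w\in Ww_0W}F(w)\ge0.
\end{equation}

Next, we have
$$P_w(M)=\sum_c\prod_{i=1}^nM_{c(i),c(w(i))},$$
where $c$ runs over the maps $\{1,\dots,n\}\to\{1,\dots,N\}$. Suppose that the
term for $c$ is non-zero, say equal to $b^m$. For $j\ge2$ the pair $(j-1,j)$
occurs $m_j$ times among the pairs $(c(i),c(w(i)))$. So does $(j,j-1)$, because
$w$ is a permutation. Hence $|c^{-1}(j)|=m_j+m_{j+1}$ for all $j\ge1$, and these
numbers determine $m$. The maps with given fibre sizes form one $\fS_n$-orbit.
Thus the coefficient of $b^m$ in $\vhi_\nu(M)$ is a positive multiple of
$\sum_{w\in A}F(w)$, where
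$$A=\{w\in\fS_n\mid M_{c(i),c(w(i))}\ne0\text{ for all }i\}$$
and $c$ is any one map with these fibre sizes.

Define an injective function $h$ by $h(2k+1)=k$ and $h(2k)=-k$. Then
$M_{jj'}\ne0$ implies $h(j)+h(j')\in\{-1,0\}$. Choose $c$ so that $g=h\circ c$
is weakly increasing. The stabiliser $W$ of $c$ is then generated by simple
reflections, and $A$ is a union of double cosets of $W$. Let $w\in A$ have
maximal length in its double coset, and suppose that $w(i)<w(i+1)$ for some
$i$. Then $g(i)\le g(i+1)$ and $g(w(i))\le g(w(i+1))$. These inequalities
cannot both be strict, as $g(i)+g(w(i))$ and $g(i+1)+g(w(i+1))$ lie in
$\{-1,0\}$. So
$$w\cdot(i,i+1)=(w(i),w(i+1))\cdot w$$
is a longer element of $WwW$, a contradiction. Hence $w=w_0$. Thus
$A=Ww_0W$, and \eqref{eq:coset} completes the proof.
\end{proof}

As a first application we finish the proof of Theorem~A.

\begin{prop}   \label{prop:11}
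 For $p=11$ there is an irreducible character of defect two with at least $130$
 irreducible Brauer constituents.
\end{prop}

\begin{proof}
Let $q$ be as in \S\ref{subsec:field}, and let $Z$ be the central subgroup of
order $11$ of $G_{12}$. Choose $\theta'\in\Irr(G_1)$ of order $11$ such that the
character $\theta\times\theta'$ of the torus $T\times G_1$ is trivial on $Z$.
It is in general position, so it gives $\chi\in\Irr(G_{12}/Z)$ of defect two
with $\chi^0=x_1P_{11}$. The semisimple label of $\chi$ has exactly one
eigenvalue of order $11$, so no non-trivial power of $\sigma$ fixes $\chi$. By
Lemma~\ref{lem:field}, inducing $\chi$ to $\Gamma_{12}/Z$ gives the required
character, provided that $|\IBr(\chi^0)|\ge13$.

Multiply \eqref{eq:three} by $x_1$. Lemma~\ref{lem:prod} applies to all the
resulting monomials except $x_1^{12}$. The coefficient of $x_1^9y$ is $11$, and
$$x_1^{12}+x_1^9y+x_1^9x_3=x_1^{10}(x_1^2+x_2)=x_1^{10}\chi_{(2)}^0$$
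is a Brauer character containing $\vhi_{(12)}$. So modulo $I_3$, the element
$\chi^0+x_1^9x_3$ is a positive combination of Brauer characters. These include
$x_1^{10}\chi_{(2)}^0$ and all $x_1^ayx_2^c$ with $a+2c=9$. By
\eqref{eq:strict}, it contains $\vhi_\nu$ for each of the $13$ strict
partitions $\nu$ of $12$ with at most three parts.

Now take $N=3$. The values $b_1$, $b_2+b_3$, $b_1b_3$ of $x_1,x_2,x_3$ at $M$
are algebraically independent, so $\vhi_\nu(M)\ne0$ if $\nu$ has at most three
parts. The Brauer character $x_1^9x_3$ has value $b_1^{10}b_3$. By
Proposition~\ref{prop:pos} it has only one such constituent, and by
Lemma~\ref{lem:prod} this is $\vhi_{(10,1,1)}$. As $(10,1,1)$ is not strict,
all $13$ characters occur in $\chi^0$.
\end{proof}

\subsection{Exact decomposition numbers}
From now on $N=p$, and $b_j=0$ for $j>N$. For $k\ge0$ put
$$\la(0,k)=(2k),\qquad\la(j,k)=(j+2k,\,j-1,\,j-2,\dots,1)\quad(j\ge1),$$
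and let $Y_{j,k}=\chi_{\la(j,k)'}^0$, where the prime denotes the conjugate
partition. Let $A_{j,k}$ be the sum of all $b_{i_1}\cdots b_{i_k}$ with
$i_1\ge j+2$ and $i_{l+1}\ge i_l+2$ for all $l$; thus $A_{j,0}=1$. The next
lemma is a form of the classical Routh--Hurwitz computation.

\begin{lem}   \label{lem:minor}
 For $0\le j\le N$ we have $Y_{j,k}(M)=\mu_jA_{j,k}$. Here $\mu_0=1$, and for
 $j\ge1$, $\mu_j$ is a monomial in $b_1,\dots,b_j$ of degree one in $b_j$.
\end{lem}

\begin{proof}
Expanding the principal minors of $M$ gives
$$e_{2k}(M)=(-1)^kA_{0,k},\qquad e_{2k+1}(M)=(-1)^kb_1A_{1,k}.$$
This settles $j=0$. Let $j\ge1$. By the dual Jacobi--Trudi identity,
$\pm Y_{j,k}$ is the minor of the matrix $(e_{2c-i})_{i,c\ge1}$ on the rows
$1,\dots,j$ and the columns $1,\dots,j-1,j+k$. Encode row $i$ as
$E_i=\sum_{c\ge1}e_{2c-i}(M)z^c$, and put
$H_i=\sum_{l\ge0}(-1)^lA_{i,l}z^{i+l}$. Then
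$$E_1=b_1H_1,\quad E_2=zH_0,\quad E_{i+2}=zE_i,\quad
  zH_i=H_{i+1}-b_{i+2}H_{i+2}.$$
By induction, $E_i$ is a $\ZZ[b_1,\dots,b_N]$-linear combination of
$H_1,\dots,H_i$ in which $H_i$ has coefficient $\pm b_ib_{i-2}b_{i-4}\cdots$.
Since $H_i$ begins with $z^i$, the minor equals
$\pm A_{j,k}\prod_{i=1}^j(b_ib_{i-2}\cdots)$. The sign is determined by
Proposition~\ref{prop:pos}.
\end{proof}

Following \cite{SS}, we call a sequence $m=(m_1,m_2,\dots)$ of non-negative
integers \emph{non-squashing} if $m_j\ge\sum_{i>j}m_i$ for all $j\ge1$.

\begin{thm}   \label{thm:exact}
 Let $m$ be non-squashing with $m_1+2\sum_{j\ge2}m_j=p$. Then there is a unique
 $\nu\vdash p$ with $\vhi_\nu(M)=b^m$. The multiplicity of this $\vhi_\nu$ in
 $\chi_\theta^0$ is
 \begin{equation}   \label{eq:mult}
  \frac p{m_1}\prod_{j\ge1,\ m_{j+1}>0}\binom{m_j+m_{j+1}-1}{m_{j+1}}.
 \end{equation}
\end{thm}

\begin{proof}
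The polynomial $\chi_\theta^0(M)=\tr M^p$ enumerates the closed walks of length
$p$ on the path with vertices $1,\dots,N$ and a loop at $1$. The walks from $j$
to $j$ that avoid the loop and stay at vertices $\ge j$ have generating function
$K_j=(1-b_{j+1}K_{j+1})^{-1}$, with $K_N=1$. Note that $m_1$ is odd, so
$m_1>0$. By cyclic rotation, a fraction $m_1/p$ of the closed walks of weight
$b^m$ begin with the loop. Their number is the coefficient of $b^m$ in
$(b_1K_1)^{m_1}$. Repeated use of the binomial series now shows that
\eqref{eq:mult} is the coefficient of $b^m$ in $\chi_\theta^0(M)$.

This coefficient is positive, so $b^m$ occurs in some $\vhi_\nu(M)$. It
suffices to show that for any such $\nu$ we have $\vhi_\nu(M)=b^m$, and that
$\nu$ is determined by $m$.

For $j\ge1$, call a product $\Psi$ of factors $Y_{i,k}$ of positive degree a
\emph{$j$-cover} if
\begin{enumerate}[(i)]
 \item the parts of the corresponding $\la(i,k)$, taken together, are the parts
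  of $\nu'$;
 \item every factor has $i\le j$, and has $k=0$ unless $i\in\{j-1,j\}$.
\end{enumerate}
A cover has at most $p$ factors. By~(i) and Lemma~\ref{lem:prod} it is a Brauer
character containing $\vhi_\nu$. By Proposition~\ref{prop:pos},
$\Psi(M)-\vhi_\nu(M)$ has non-negative coefficients, and $b^m$ occurs in
$\Psi(M)$. Taking one factor for each part of $\nu'$ gives a $1$-cover.

Let $\Psi$ be a $j$-cover. By~(ii) and Lemma~\ref{lem:minor}, the value of a
factor $Y_{i,k}$ is homogeneous in $b_j$, of degree $1$ if $i=j$ and of degree
$0$ otherwise. It is also homogeneous of total degree $k$ in
$b_{j+1},b_{j+2},\dots$. So $m_j$ is the number of factors with $i=j$, and
$\sum_{i>j}m_i$ is the sum of the indices $k$ of all factors. As $m$ is
non-squashing, there are at least as many factors with $i=j$ as factors with
$k>0$. Hence there are at least as many factors $Y_{j,0}$ as factors
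$Y_{j-1,k}$ with $k>0$. Pair each of the latter with its own factor $Y_{j,0}$,
and replace
$$Y_{j-1,k}\,Y_{j,0}\qquad\text{by}\qquad Y_{j+1,k-1}\,Y_{j-2,0},$$
omitting the last factor if $j\le2$. This preserves~(i), so it produces a
$(j+1)$-cover.

We thus reach a $j$-cover $\Psi$ with $j$ the largest index such that $m_j>0$.
All its factors have $k=0$. Then $\Psi(M)$ is a product of monomials $\mu_i$,
which forces $\vhi_\nu(M)=\Psi(M)=b^m$. Since $\mu_1,\dots,\mu_N$ are
multiplicatively independent, $m$ determines the factors of $\Psi$, and
hence~$\nu$.
\end{proof}

For $p=7$ and $m=(3,2)$ we obtain the number $14$ mentioned in the
introduction.

\begin{proof}[Proof of Theorem C]
First let $G=\GU_p(q)$ and $\chi=\chi_\theta$. Put
$m_j=\lfloor p/(3\cdot2^{j-1})\rfloor$ for $j\ge2$, and
$m_1=p-2\sum_{j\ge2}m_j$. This sequence is non-squashing, and
$m_j=2m_{j+1}+O(\log p)$ for all $j$. By Stirling's formula, each of the
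$O(\log p)$ binomial coefficients in \eqref{eq:mult} equals
$(27/4)^{m_{j+1}}$ up to a factor $p^{O(1)}$. As
$\sum_{j\ge2}m_j=p/3+O(\log p)$, the first bound follows.

With $a_j=m_j-\sum_{i>j}m_i$, the sequences in Theorem~\ref{thm:exact}
correspond bijectively to the solutions of
$$a_1+3(a_2+2a_3+4a_4+\cdots)=p$$
in non-negative integers. Let $k=\lfloor\log_2p\rfloor$. Any choice of
$0\le a_j\le p/(k2^j)$ for $2\le j\le k$ extends to a solution. Hence
$$|\IBr(\chi^0)|\ge\prod_{j=2}^k\frac p{k2^j}=2^{k^2/2+O(k\log k)},$$
which is the second bound.

Now let $S=\SU_p(q)$, so that $G/S$ is cyclic of order $q+1$ and $G=TS$. The
Weyl group conjugates of $\theta$ are its products with the characters of $T$
of order dividing $p$. So $\alpha\in\Irr(G/S)$ satisfies $\alpha\chi=\chi$ if
and only if $\alpha^p=1$. Thus $\chi_S$ is a sum of $p$ conjugate irreducible
characters, each of defect two. Let $\chi_1$ be one of them. Every
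$\vhi\in\IBr(\chi^0)$ lies over a constituent of $\chi_1^0$ of multiplicity at
least $d_{\chi\vhi}/p$. A non-trivial $\alpha\in\Irr(G/S)$ of $p'$-order sends
unipotent blocks to non-unipotent ones. So by Clifford theory distinct
$\vhi_\nu$ have no common constituent on $S$. Both bounds therefore hold for
$\chi_1$.
\end{proof}

\section{$p$-solvable groups}

For the small primes in Theorem~B we use coprime actions on extraspecial
groups. As usual, $k(H)=|\Irr(H)|$.

\begin{lem}   \label{lem:solv}
 Let $p\le7$. There are an extraspecial group $E$, of order $p^{1+2a}$ say, a
 solvable $p'$-group $H$ acting on $E$ and centralising $Z(E)$, and a character
 $\xi\in\Irr(E\rtimes H)$, such that $\xi(1)_p=p^a$ and $|\IBr(\xi^0)|>p^a$.
\end{lem}

\begin{proof}
For any such action, a faithful irreducible character of $E$ extends to some
$\omega\in\Irr(E\rtimes H)$ of degree $p^a$, and
$|\omega(h)|^2=|C_{E/Z(E)}(h)|$ for $h\in H$ (see \cite{Is}). For
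$\beta\in\Irr(H)$ the character $\xi=\omega\beta$ is irreducible by Gallagher's
theorem. The irreducible Brauer characters of $E\rtimes H$ are the inflations of
the $\gamma\in\Irr(H)$, with $d_{\xi\gamma}=[\omega_H\beta,\gamma]$. We choose
$H$ with $k(H)>p^a$, and $\beta$ so that none of these numbers vanishes.

Let $p=2$ and $a=3$. The extraspecial subgroup $H$ of order $27$ of
$\SU_3(2)\le\operatorname{O}_6^-(2)=\Out(E)$ acts on $E=2^{1+6}_-$ by the
Schur--Zassenhaus theorem, and $k(H)=11>8$. The non-trivial elements of $Z(H)$
fix no non-trivial element of $E/Z(E)$. Take $\beta$ of degree $3$. It vanishes
outside $Z(H)$, so $27\,d_{\xi\gamma}\ge3\gamma(1)(8-2)>0$.

For $p=3,5,7$ let $a=1$ and let $E$ have exponent $p$. Let $H\le\SL_2(p)$ be
$Q_8$, $\SL_2(3)$ or the binary octahedral group, respectively. Then
$|H|=p^2-1$, and $k(H)=5,7,8$ exceeds $p$. For $1\ne h\in H$ we have
$|\omega(h)|=1$, so $[\omega_H,\omega_H]=2$. Hence the two eigenspaces of the
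central involution $z$, of dimensions $(p\pm1)/2$, are irreducible. Let $\beta$
be the character of the larger one, so that $\omega(z)\beta(z)=\beta(1)$. The
elements $1$ and $z$ contribute
$$\frac{p+1}2\big(p\gamma(1)+\gamma(z)\big)\ge\frac{(p+1)^2}2$$
to $|H|\,d_{\xi\gamma}$, where for linear $\gamma$ we use that $z\in H'$. By the
Cauchy--Schwarz inequality, the contribution of the other elements has squared
absolute value at most
$$\big(|H|-2\beta(1)^2\big)|H|=\frac{(p+1)^2(p-1)(p-3)}2<\frac{(p+1)^4}4.$$
So $d_{\xi\gamma}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $p\ge11$ take direct powers of the groups and characters in Theorem~A(b).
For $p\le7$ use Lemma~\ref{lem:solv}, and let $G$ be the quotient of
$(E\rtimes H)^n$ by
$$\{(z_1,\dots,z_n)\in Z(E)^n\mid z_1\cdots z_n=1\}.$$
Then $G$ is solvable with $|G|_p=p^{2an+1}$, and
$\chi=\xi\times\dots\times\xi$ is an irreducible character of $G$ of defect
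$an+1$. It has $|\IBr(\xi^0)|^n\ge(p^a+1)^n$ Brauer constituents. Now let $n$
grow.
\end{proof}

For example, $3^{1+6}\rtimes Q_8^3$ has a character of degree $216$ with
$|\IBr(\chi^0)|=125$, whereas $3^{d_\chi}=81$.

We close with a substitute for Conjecture~B in $p$-solvable groups. It extends
the bound of \cite[\S2]{MNS} from defect two to all larger defects, by combining
the estimate for $O_p(G)$ used there with an argument of Malle and Robinson
\cite{MR}.

\begin{prop}   \label{prop:psolv}
 Let $B$ be a $p$-block of a $p$-solvable group $G$, and let $\chi\in\Irr(B)$
 have defect $d\ge2$. Then $|\IBr(\chi^0)|\le|\IBr(B)|\le p^{2d-2}-1$.
\end{prop}

\begin{proof}
The Fong reductions preserve $|\IBr(B)|$ and the defects of characters. So we
may assume that $U=O_{p'}(G)$ is central, with $B$ lying over
$\alpha\in\Irr(U)$. Let $L=O_p(G)$ and let $H$ be a Hall $p'$-subgroup. Then
$C_G(L)\le LU$, so $L\ne1$ and $H/U$ acts faithfully on $V=L/\Phi(L)$. The
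irreducible Brauer characters of $G$ remain linearly independent on $H$. With
the $k(GV)$-theorem \cite{GMRS} this gives
$$|\IBr(B)|\le|\Irr(H|\alpha)|\le k(H/U)<k(V\rtimes H/U)\le|V|.$$
Let $\eta\in\Irr(L)$ lie under $\chi$. As $\chi(1)/\eta(1)$ divides $|G:L|$, we
have $|L|/\eta(1)\le p^d$. If $L$ is abelian, then $|V|\le p^d\le p^{2d-2}$.
Otherwise $\eta(1)^2\le|L|/p$ yields $|L|\le p^{2d-1}$, and so
$|V|\le|L|/p\le p^{2d-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R.~Bezrukavnikov and S.~Riche, A topological approach to Soergel
theory. In: \emph{Representation Theory and Algebraic Geometry},
Birkh\"auser, 2022.

\bibitem{BY} R.~Bezrukavnikov and Z.~Yun, On Koszul duality for Kac--Moody
groups. \emph{Represent. Theory} {\bf17} (2013), 1--98.

\bibitem{Br} R.~Brauer, Investigations on group characters. \emph{Ann. of
Math.} {\bf42} (1941), 936--958.

\bibitem{DiMi} F.~Digne and J.~Michel, \emph{Representations of Finite Groups of
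Lie Type}. Cambridge University Press, 1991.

\bibitem{DM14} O.~Dudas and G.~Malle, Projective modules in the intersection
cohomology of Deligne--Lusztig varieties. \emph{C. R. Math.} {\bf352} (2014),
467--471.

\bibitem{DM15} O.~Dudas and G.~Malle, Decomposition matrices for low rank
unitary groups. \emph{Proc. London Math. Soc.} {\bf110} (2015);
arXiv:1310.7379.

\bibitem{Et} A.~Eteve, Tilting representations of finite groups of Lie type.
Preprint, arXiv:2412.13326.

\bibitem{Ge} M.~Geck, On the decomposition numbers of the finite unitary groups
in non-defining characteristic. \emph{Math. Z.} {\bf207} (1991), 83--89.

\bibitem{GH} M.~Geck and G.~Hiss, Basic sets of Brauer characters of finite
groups of Lie type. \emph{J. Reine Angew. Math.} {\bf418} (1991), 173--188.

\bibitem{GMRS} D.~Gluck, K.~Magaard, U.~Riese and P.~Schmid, The solution of the
$k(GV)$-problem. \emph{J. Algebra} {\bf279} (2004), 694--719.

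\bibitem{Ho} O.~Holtz, The inverse eigenvalue problem for symmetric
anti-bidiagonal matrices. \emph{Linear Algebra Appl.} {\bf408} (2005),
268--274.

\bibitem{Is} I.~M.~Isaacs, Characters of solvable and symplectic groups.
\emph{Amer. J. Math.} {\bf95} (1973), 594--635.

\bibitem{LS} G.~Lusztig and B.~Srinivasan, The characters of the finite unitary
groups. \emph{J. Algebra} {\bf49} (1977), 167--171.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}.
2nd ed., Oxford University Press, 1995.

\bibitem{MNS} G.~Malle, G.~Navarro and B.~Sambale, On defects of characters and
decomposition numbers. \emph{Algebra Number Theory} {\bf11} (2017), 1357--1384.

\bibitem{MR} G.~Malle and G.~R.~Robinson, On the number of simple modules in a
block of a finite group. \emph{J. Algebra} {\bf475} (2017), 423--438.

\bibitem{Ru} L.~Ruhstorfer, The Alperin--McKay and Brauer's height zero
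conjecture for the prime~$2$. \emph{Ann. of Math.} {\bf201} (2025).

\bibitem{SS} N.~J.~A.~Sloane and J.~A.~Sellers, On non-squashing partitions.
\emph{Discrete Math.} {\bf294} (2005), 259--274.

\bibitem{St} J.~R.~Stembridge, Immanants of totally positive matrices are
nonnegative. \emph{Bull. London Math. Soc.} {\bf23} (1991), 422--428.

\end{thebibliography}

\end{document}
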